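\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\loj}{{\L}ojasiewicz}

\title{Sharp \loj\ Inequalities for Moment Maps}
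\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher, extending a theorem of Neeman, showed that the norm-square of any moment map of a unitary representation satisfies a global \loj\ inequality with exponent $3/4$. We determine the optimal form of this inequality for every compact group, every representation and every critical level. The optimal exponent is $1/2$ or $3/4$, and in the second case the optimal constant is given by the smallest gap of a slice representation. In particular, the optimal constant in Neeman's inequality is given by the gap of the representation itself. We also prove an explicit inequality, valid on the whole vector space, whose constant does not depend on the central parameter. Finally, we find the optimal exponents and constants for complex and hyperk\"ahler moment maps of tori.
\end{abstract}

\section{Introduction}

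\subsection{Moment Maps of Linear Actions}

Let $G$ be a compact Lie group acting unitarily on a Hermitian vector space $V$, and write $\ev{\cdot,\cdot}$ for the real part of the Hermitian product. Fix an invariant inner product on $\fg$ and transport it to $\fp=i\fg$, whose elements act on $V$ as self-adjoint operators. We define a symmetric bilinear map $m:V\times V\to\fp$ by
\begin{equation}
\ev{m(x,v),Y}=\ev{Yx,v},\qquad Y\in\fp,
\end{equation}
and put $m(x)=m(x,x)$. Up to a constant factor, the moment maps of the action are the maps $\mu=m-\alpha$, where $\alpha\in\fp$ is central, i.e.\ fixed by $G$. For $f=|\mu|^2$ we have
\begin{equation}
\nabla f(x)=4\mu(x)x .
\end{equation}

Since $f$ is rarely proper, Morse theory with $f$ requires some control of its gradient at infinity. Fisher (\cite[Theorem 4.7]{F1}, \cite[Chapter 2]{F2}) proved that for each $f_c\geq 0$ there are $k,\epsilon>0$ such that
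\begin{equation}\label{Fisher}
|\nabla f(x)|\geq k\,|f(x)-f_c|^{3/4}\quad\text{for all $x\in V$ with $|f(x)-f_c|<\epsilon$.}
\end{equation}
For tori he proved the same for the complex and hyperk\"ahler moment maps on $T^*V$. The homogeneous case $\alpha=0$ is due to Neeman \cite[Theorem A.1]{N}. Both proofs cover the unit sphere by finitely many small neighbourhoods, and give no value for the constants. This leaves three questions: (i) when the exponent can be lowered; (ii) what the best constant $k$ is; and (iii) whether there is an inequality on all of $V$ which is uniform in $\alpha$.

\subsection{Summary of Results}

The results are stated in Section \ref{sec-statements}. Theorem \ref{Homogeneous} shows that the best constant in Neeman's inequality is $4\sqrt\gamma$, where $\gamma$ is the least positive critical value of $|m|$ on the unit sphere. Our main result, Theorem \ref{Main}, answers (i) and (ii) for every $G$, $V$, $\alpha$ and critical value $f_c$. Theorem \ref{Uniform} answers (iii) affirmatively. The absolute constant in this last theorem is optimal for tori. For nonabelian groups we determine it only up to a factor of $\sqrt2$.

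Section \ref{sec-proofs} contains the proofs, which do not use \eqref{Fisher}. The main idea is to examine a point at which the desired inequality is closest to failing, and to compute a second variation there.

In Section \ref{sec-applications} we answer (i) and (ii) for complex and hyperk\"ahler moment maps of tori, and we make the constants explicit for quivers. We do not consider complex or hyperk\"ahler moment maps of nonabelian groups.

\section{\loj\ Inequalities}\label{sec-statements}

\subsection{The Homogeneous Case}

A unit vector $z$ is a critical point of $|m|^2$ on the unit sphere exactly when $m(z)z=|m(z)|^2z$. There are finitely many critical values, because $|m|^2$ is a polynomial.

\begin{definition}
The \emph{gap} of the representation is
\begin{equation}
\gamma(G,V)=\min\{\,|m(z)| : |z|=1,\ m(z)\neq0,\ m(z)z\in\BR z\,\},
\end{equation}
with $\gamma(G,V)=\infty$ if $\fg$ acts trivially. A vector attaining the minimum is called \emph{extremal}. Subgroups of $G$ carry the restricted inner product. We abbreviate $\gamma=\gamma(G,V)$ and $\gamma^*=\gamma(G,T^*V)$.
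\end{definition}

The gap cannot decrease on passing to a subrepresentation, and it is unaffected by trivial summands. In the statements of this section we assume that $\fg$ acts nontrivially on $V$.

\begin{theorem}\label{Homogeneous}
For all $z\in V$ and $Y\in\fp$ we have
\begin{equation}\label{Bilinear}
\gamma\,\ev{m(z),Y}^2\leq|m(z)|\,|Yz|^2 .
\end{equation}
In particular, if $\alpha=0$ then
\begin{equation}\label{Neeman}
|\nabla f|\geq4\sqrt\gamma\,f^{3/4}
\end{equation}
on all of $V$, with equality at every multiple of an extremal vector.
\end{theorem}

\begin{corollary}\label{Flow}
Let $\alpha=0$, and let $x(t)$ be the trajectory of $-\nabla f$ starting at $x$. Its length is at most $\sqrt{|m(x)|/\gamma}$, and
\begin{equation}\label{Duality}
|m(x(t))|\leq\frac{|m(x)|}{1+8\gamma|m(x)|\,t},\qquad
|x|^2-\inf_{g\in G_\BC}|gx|^2\leq\frac{|m(x)|}{\gamma}.
\end{equation}
All three bounds are attained when $x$ is extremal.
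\end{corollary}

\begin{proof}
By \eqref{Neeman}, the length is at most $\int_0^{f(x)}(4\sqrt\gamma s^{3/4})^{-1}ds$, and $r=|m(x(t))|$ satisfies $\dot r\leq-8\gamma r^2$. This gives the first two bounds. Since $\frac{d}{dt}|x(t)|^2=-8r^2$, the function $|x(t)|^2-r/\gamma$ is nondecreasing. The limit of $x(t)$ is a zero of $m$ in $\overline{G_\BC x}$, so it has the least norm in this orbit closure by the Kempf--Ness theorem \cite{KN}. This gives the third bound. The trajectory of an extremal vector is radial, so equality holds in \eqref{Neeman} along it.
\end{proof}

\begin{remark}\label{NullCone}
By \eqref{Duality}, $\gamma$ is the minimum of $|m(x)|/|x|^2$ on the null cone. This is the gap studied by Franks and Reichenbach \cite{FR}. B\"urgisser, Franks, Garg, Oliveira, Walter and Wigderson \cite{BFG} proved the last inequality of \eqref{Duality}, as part of their noncommutative duality theorem, with $\gamma$ replaced by the \emph{weight margin}, which is the gap of a maximal torus. The weight margin is at most $\gamma$ and can be much smaller. For $SU(n)$ acting on $\BC^n$ their ratio is $n-1$.
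\end{remark}

\subsection{Arbitrary Levels}

Now let $\alpha$ be any central element.

\begin{definition}
The \emph{slice} at a critical point $y$ of $f$ is the representation
\begin{equation}
N_y=\ker\mu(y)\cap(\fg_\BC y)^\perp
\end{equation}
of the stabilizer $G_y$. For a critical value $f_c$, we let $\gamma_c$ be the infimum of $\gamma(G_y,N_y)$ over the critical points $y$ with $f(y)=f_c$.
\end{definition}

\begin{theorem}\label{Main}
Let $f_c$ be a critical value of $f$. Then $\gamma_c\geq\gamma^*$, and the following alternative holds.
\begin{enumerate}
\item If $\gamma_c<\infty$, then
\begin{equation}
\lim_{\epsilon\to0}\ \inf\left\{\frac{|\nabla f(x)|}{|f(x)-f_c|^{3/4}} : x\in V,\ 0<|f(x)-f_c|<\epsilon\right\}=4\sqrt{\gamma_c}.
\end{equation}
Thus the exponent in \eqref{Fisher} cannot be lowered, and the supremum of the admissible constants $k$ is $4\sqrt{\gamma_c}$.
\item If $\gamma_c=\infty$, then \eqref{Fisher} holds with exponent $1/2$ in place of $3/4$.
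\end{enumerate}
\end{theorem}

\begin{remark}
The local normal form was used to obtain gradient inequalities for $|\mu|^2$ on compact sets by Lerman \cite{L} and Woodward \cite[Appendix A]{W}, and we use it too. For the local relation between the exponent $1/2$ and the Morse--Bott property, see Feehan \cite{Fe}. In Theorem \ref{Main} the infimum is taken over a set which is usually unbounded, and part of the assertion is that sequences tending to infinity do not lower the constant.
\end{remark}

\begin{theorem}\label{Uniform}
Let $A<B$, and suppose that $f$ has no critical value in $(A,B)$. Whenever $A\leq f(x)\leq B$, we have
\begin{equation}\label{UniformIneq}
|\nabla f(x)|^2\geq4\sqrt2\,\gamma^*\,\frac{(f(x)-A)^{3/2}\,(B-f(x))}{B-A}.
\end{equation}
If $G$ is a torus, then $4\sqrt2$ may be replaced by $8$.
\end{theorem}

Let $\delta(x)$ be the distance from $f(x)$ to the set of critical values of $f$. Taking $A,B=f(x)\mp\delta(x)$ gives
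\begin{equation}
|\nabla f(x)|^2\geq2\sqrt2\,\gamma^*\,\delta(x)^{3/2}\qquad\text{for all $x\in V$ and all central $\alpha$.}
\end{equation}
So at a critical value, \eqref{Fisher} holds with $k^2=2\sqrt2\gamma^*$ and with $\epsilon$ equal to half the distance to the other critical values.

\begin{remark}
Let $U(1)$ act on $\BC$ with $\mu=|x|^2-1$. Then $\gamma^*=1$, the critical values are $0$ and $1$, and $|\nabla f|^2=16f(1-\sqrt f)$ for $|x|\leq1$. Letting $f\to1$ shows that \eqref{UniformIneq} fails with any absolute constant larger than $8$. We do not know whether it holds with $8$ for all compact groups.
\end{remark}

\section{Proof of the \loj\ Inequalities}\label{sec-proofs}

We write $E(x)=|\mu(x)x|^2=|\nabla f(x)|^2/16$. We fix a maximal torus with Lie algebra $\ft$, and regard its weights as vectors in $i\ft$. For a subgroup $H$, we write $m_H$ for the orthogonal projection of $m$ to $i\fh$. As a real vector space $T^*V=V\oplus\overline V$ is $V\oplus V$, and for $Y\in\fp$ we have
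\begin{equation}
Y(x\oplus y)=Yx\oplus(-Yy),\qquad m(x\oplus y)=m(x)-m(y).
\end{equation}

\subsection{The Homogeneous Inequality}

The first lemma supplies compactness. It is a form of the boundedness of weighted least squares solutions, which is familiar in linear programming \cite{BT,T}.

\begin{lemma}\label{LeastSquares}
There is a constant $R$ such that, for every $z\in V$, the function $Y\mapsto|z-Yz|$ on $\fp$ has a minimizer with $|Y|\leq R$.
\end{lemma}

\begin{proof}
Let $Y$ be a minimizer. Acting by $G$, we may assume $Y\in i\ft$. Write $z=\sum_{w\in\Omega}z_w$ as a sum of nonzero weight vectors. Projecting $Y$ to the span of $\Omega$ does not change $Yz$, so we assume that $Y$ lies in this span. The hyperplanes $\ev{w,\cdot}=1$, $w\in\Omega$, divide the span into relatively open cells. Suppose that the cell of $Y$ is unbounded, and let $Z\neq0$ be a recession direction of its closure. Each $\ev{w,Z}$ is then zero or has the sign of $\ev{w,Y}-1$, and not all are zero. Hence
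\begin{equation}
\ev{Yz-z,Zz}=\sum_{w\in\Omega}|z_w|^2(\ev{w,Y}-1)\ev{w,Z}>0,
\end{equation}
contradicting minimality. So $Y$ lies in a bounded cell, and there are finitely many such cells as $\Omega$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homogeneous}]
By Lemma \ref{LeastSquares}, the function $|z-Yz|^2+|m(z)|/\gamma$ attains a minimum $c$ on $\{|z|=1\}\times\fp$. It suffices to show that $c\geq1$. Indeed, this gives $2s\ev{m(z),Y}-s^2|Yz|^2\leq|m(z)|/\gamma$ for all $z$, $Y$ and $s\in\BR$, which is \eqref{Bilinear}. Taking $Y=m(z)$ gives \eqref{Neeman}, and equality at extremal vectors is immediate.

Suppose that $c<1$. The function
\begin{equation}
\Phi(z,Y)=|z-Yz|^2+|m(z)|/\gamma-c|z|^2
\end{equation}
is non-negative on $V\times\fp$, and vanishes at some $(z,Y)$ with $|z|=1$. We have $m(z)\neq0$, since otherwise $|z-Yz|^2=1+|Yz|^2$. So $\Phi$ is smooth near $(z,Y)$. Put
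\begin{equation}
T=1-Y,\qquad v=Tz,\qquad\zeta=\frac{m(z)}{\gamma|m(z)|},\qquad S=T^2+\zeta-c .
\end{equation}
The vanishing of the derivatives of $\Phi$ in $Y$ and in $z$ gives, respectively,
\begin{equation}\label{FirstOrder}
m(z,v)=0,\qquad Sz=0 .
\end{equation}
Thus $m(z+sv)=m(z)+s^2m(v)$, and $\Phi(z+sv,Y)=s^2\ev{Sv,v}+O(s^4)$. Using $Sz=0$ and $[T,[T,S]]=[Y,[Y,\zeta]]$, we find
\begin{equation}
-2\ev{Sv,v}=\ev{[T,[T,S]]z,z}=\ev{[Y,[Y,\zeta]],m(z)}\geq0,
\end{equation}
because $\mathrm{ad}_Y^2$ is positive semidefinite on $\fp$ and $\zeta$ is a positive multiple of $m(z)$.

The Hessian of $\Phi$ is positive semidefinite, so it follows that $(v,0)$ lies in its kernel. The Hessian pairing of $(v,0)$ with $(0,Y)$ is
\begin{equation}
-2\,\frac{d}{ds}\Big|_{s=0}\ev{Y(z+sv),T(z+sv)}=-4\ev{Yv,v}.
\end{equation}
Hence $\ev{Yv,v}=0$, i.e.\ $\ev{Tv,v}=|v|^2$. By \eqref{FirstOrder} we also have $\ev{\zeta z,v}=0$ and $\ev{z,v}=\ev{v+Yz,v}=|v|^2$. Therefore
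\begin{equation}
0=\ev{Sz,v}=\ev{Tv,v}+\ev{\zeta z,v}-c\ev{z,v}=(1-c)|v|^2 .
\end{equation}
So $v=0$, and $Sz=0$ becomes $\zeta z=cz$. By the definition of the gap, $|m(z)|\geq\gamma$. But $\Phi(z,Y)=0$ now says that $|m(z)|=c\gamma<\gamma$, a contradiction.
\end{proof}

We record three consequences for later use.

\begin{lemma}\label{Consequences}
\begin{enumerate}
\item The orthogonal projection $v$ of any $z\in V$ to $\fp z$ satisfies $m(z,v)=m(z)$ and $|v|^2\leq|m(z)|/\gamma$.
\item The set $m(V)$ is closed.
\item If $x\in V$, $Y\in\fp$ and $Yx\neq0$, then $\gamma^*|Yx|^3\leq|m(x,Yx)|\,|Y^2x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear if $\fg$ acts trivially. For (1), write $v=Yz$. Then $\ev{m(z),Y}=|v|^2$, and we apply \eqref{Bilinear}.

Part (2) is well known \cite{Sj}, but here is a short proof. Let $z$ have the least norm in its fibre of $m$, let $H=G_z$, and let $\fq=(i\fh)^\perp\subseteq\fp$. The map $m:V^H\to\fq^H$ is a submersion at $z$, since $Z\mapsto m(z,Zz)$ is positive definite on $\fq^H$. By Lagrange multipliers $z\in\fp z$, so $|z|^2\leq|m(z)|/\gamma$ by (1). Hence a convergent sequence in $m(V)$ has a bounded sequence of preimages.

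For (3), apply \eqref{Bilinear} in $T^*V$ to $z=(x+sYx)\oplus(x-sYx)$ with $s=|Yx|/|Y^2x|$. Here $m(z)=4s\,m(x,Yx)$, $\ev{m(z),Y}=4s|Yx|^2$ and $|Yz|^2=4|Yx|^2$.
\end{proof}

\subsection{Almost Critical Sequences}\label{sec-almost}

For $\beta\in\fp$, let $L\subseteq G$ be its centralizer and let $V^\beta=\ker\beta$. By equivariance, $m$ maps $V^\beta$ into $i\fl$. Thus $\mu-\beta$ restricts to a moment map for the action of $L$ on $V^\beta$, whose zeros are the critical points $y$ of $f$ with $\mu(y)=\beta$. At such a point the stabilizer and the slice are the same for $(L,V^\beta,\mu-\beta)$ as for $(G,V,\mu)$, because $G_y\subseteq L$, $\fg_\BC=\fl_\BC\oplus[\beta,\fg_\BC]$, and $[\beta,\fg_\BC]y\perp V^\beta$. Moreover, if there is such a point then $\ev{\alpha+\beta,\beta}=\ev{\beta y,y}=0$, and therefore
\begin{equation}\label{Pythagoras}
f(x)-|\beta|^2=|\mu(x)-\beta|^2+2\ev{\beta x,x}\qquad\text{for all }x\in V .
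\end{equation}

\begin{lemma}\label{AlmostCritical}
Suppose that $f(x_n)\to c$ and $E_n=E(x_n)\to0$. Then $c$ is a critical value of $f$. After passing to a subsequence and moving each $x_n$ in its $G$-orbit, the elements $\xi_n=\mu(x_n)$ converge to an element $\beta$ which commutes with them, and the projections $x_n'$ of $x_n$ to $V^\beta$ satisfy
\begin{equation}\label{Projection}
\mu(x_n')=\xi_n+O(E_n),\qquad f(x_n)-c=|\xi_n-\beta|^2+O(E_n).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\xi_n\in i\ft$ and $\xi_n\to\beta$. Put $x_n''=x_n-x_n'$. For large $n$, the operators $\xi_n$ preserve $(V^\beta)^\perp$ and have bounded inverses there, so $|x_n''|^2=O(E_n)$. Since $L$ preserves $V^\beta$, we have $m_L(x_n',x_n'')=0$. Projecting $m(x_n)=\alpha+\xi_n$ to $i\fl$ therefore gives $m(x_n')+m_L(x_n'')=\alpha+\xi_n$, which is the first estimate. By Lemma \ref{Consequences}(2) for $(L,V^\beta)$, there is a point $y\in V^\beta$ with $\mu(y)=\beta$. It is critical and $f(y)=c$. The second estimate follows from \eqref{Pythagoras}.
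\end{proof}

\subsection{The Constant at a Critical Level}

We begin with the upper bound.

\begin{lemma}\label{UpperBound}
Let $y$ be a critical point of $f$ with $\kappa=\gamma(G_y,N_y)<\infty$. There are points $x_s\to y$ with $f(x_s)>f(y)$ and $E(x_s)/(f(x_s)-f(y))^{3/2}\to\kappa$.
\end{lemma}

\begin{proof}
Restricting to $V^{\mu(y)}$ and using \eqref{Pythagoras}, we may assume $\mu(y)=0$. Let $H=G_y$ and $\fq=(i\fh)^\perp$, and let $z\in N_y$ be extremal for $H$. The map $Z\mapsto m(y,Zy)$ is invertible on $\fq$, and $m(y,z)=0$. By the implicit function theorem there is $Z_s=O(s^2)$ in $\fq$ such that $x_s=y+sz+Z_sy$ has $\mu(x_s)\in i\fh$. Since $\fh y=0$, it follows that
\begin{equation}
\mu(x_s)=m_H(sz+Z_sy)=s^2m_H(z)+O(s^3),\qquad\mu(x_s)x_s=s^3\kappa^2z+O(s^4).
\end{equation}
Hence $E(x_s)\sim s^6\kappa^4$ and $f(x_s)^{3/2}\sim s^6\kappa^3$.
\end{proof}

For the lower bound we use the Marle--Guillemin--Sternberg normal form \cite[Proposition 2.5]{SL}. Suppose that $m(y)$ is central, and put $H=G_y$, $\fq=(i\fh)^\perp$ and $N=(\fg_\BC y)^\perp$. The normal form identifies a neighbourhood of $Gy$, equivariantly and symplectically, with a neighbourhood of the zero section of $G\times_H(\fq\oplus N)$. Restricting it to a fibre gives a smooth $H$-equivariant map $\psi$ from a neighbourhood of $0\in\fq\oplus N$ to $V$, with $\psi(0)=y$ and
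\begin{equation}\label{NormalForm}
m(\psi(\rho,z))=m(y)+\rho+m_H(z).
\end{equation}
The derivative $d\psi_0$ maps $N$ into $\ker dm_y=\fg y\oplus N$, and so induces an $H$-equivariant symplectic automorphism of $N$. This automorphism preserves $m_H$. Composing with its inverse, we may assume that
\begin{equation}\label{Derivative}
d\psi_0(0,u)\in u+\fg y\qquad\text{for all }u\in N .
\end{equation}
Note also that $\fg y\perp\fp y$, so that $V\cong\fg_\BC/\fh_\BC\oplus N$ as a representation of $H$.

\begin{proposition}\label{Descent}
Let $\Gamma\in(0,\infty]$ satisfy $\Gamma\leq\gamma(G_y,N_y)$ for every zero $y$ of $\mu$. If $\mu(x_n)\to0$, then along a subsequence there are $v_n\in V$ with
\begin{equation}\label{DescentEq}
m(x_n,v_n)=\mu(x_n)+o(|\mu(x_n)|),\qquad
|v_n|\leq(1+o(1))\sqrt{|\mu(x_n)|/\Gamma}+O(|\mu(x_n)|).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\dim V$, for all compact groups at once. Along a subsequence, one of two cases occurs.

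Case 1: $x_n$ converges to a zero $y$ of $\mu$. We put $R_n=1$ and $\alpha'=0$.

Case 2: $R_n=|x_n|\to\infty$, and $x_n/R_n$ converges to a unit vector $y$. Then $m(y)=0$, and we put $\alpha'=\alpha$.

In both cases we use the normal form at $y$. Moving $x_n$ in its orbit, we may write $x_n=R_n\psi(p_n)$ with $p_n=(\rho_n/R_n^2,z_n/R_n)\to0$. Decompose $\alpha'=\alpha'_\fq+\alpha'_H$, and put $\mu_H=m_H-\alpha'_H$ on $N$. By \eqref{NormalForm} we have an orthogonal decomposition
\begin{equation}
\mu(x_n)=\sigma_n+\mu_H(z_n),\qquad\sigma_n=\rho_n-\alpha'_\fq .
\end{equation}

We claim that, along a subsequence, there are $u_n\in N$ satisfying \eqref{DescentEq} for $(H,N,\mu_H)$ and the points $z_n$. In Case 1 this is Lemma \ref{Consequences}(1), since $\gamma(H,N)\geq\Gamma$. In Case 2, $N=\BC y\oplus N'$ and $H$ fixes $y$. So the claim follows by induction, once we check the hypothesis on $\Gamma$ for $(H,N',\mu_H)$. Let $z\in N'$ be a zero of $\mu_H$, with stabilizer $K$ and slice $N'_z$. For large $R$, the point $y'=R\psi(\alpha'_\fq/R^2,z/R)$ is a zero of $\mu$ with stabilizer $K$. As representations of $K$,
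\begin{equation}
\fg_\BC/\fk_\BC\oplus N_{y'}\ \cong\ V\ \cong\ \fg_\BC/\fh_\BC\oplus\BC\oplus\fh_\BC/\fk_\BC\oplus N'_z .
\end{equation}
Hence $N_{y'}\cong\BC\oplus N'_z$, and $\gamma(K,N'_z)\geq\Gamma$. This proves the claim.

By \eqref{Derivative}, $d\psi_0(0,u_n)=u_n+X_ny$ for some $X_n\in\fg$ with $|X_n|=O(|u_n|)$. Define
\begin{equation}
v_n=d\psi_{p_n}(2\sigma_n/R_n,u_n)-X_nx_n/R_n .
\end{equation}
Then $v_n=u_n+o(|u_n|)+O(|\sigma_n|)$, which gives the bound on $|v_n|$. Differentiating \eqref{NormalForm}, and using $2m(x,Xx)=[X,\mu(x)]$ for $X\in\fg$, we obtain
\begin{equation}
m(x_n,v_n)=\sigma_n+m_H(z_n,u_n)-[X_n,\mu(x_n)]/(2R_n) .
\end{equation}
Since $X_n\to0$, the right hand side is $\mu(x_n)+o(|\mu(x_n)|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $y$ be a critical point of $f$. Then $y\oplus y\in T^*V$ is a zero of $m$ with stabilizer $G_y$, and its slice contains $N_y\oplus0$. By Lemma \ref{UpperBound} and Theorem \ref{Homogeneous} for $T^*V$, this slice has gap at least $\gamma^*$. Hence $\gamma_c\geq\gamma^*$. Lemma \ref{UpperBound} also shows that the limit in (1) is at most $4\sqrt{\gamma_c}$.

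Now consider a sequence with $0\neq a_n=f(x_n)-f_c\to0$ and $E_n=o(|a_n|)$. To prove (2) we must show that there is no such sequence if $\gamma_c=\infty$. To finish (1) it suffices to show that $E_n\geq(\gamma_c-o(1))|a_n|^{3/2}$ along a subsequence.

Apply Lemma \ref{AlmostCritical} and put $Y_n=\xi_n-\beta$. By \eqref{Projection}, we have $a_n\sim|Y_n|^2$ and $\mu(x_n')-\beta=Y_n+o(|Y_n|)$. By the discussion in \S\ref{sec-almost}, Proposition \ref{Descent} applies to $(L,V^\beta,\mu-\beta)$ and the points $x_n'$, with $\Gamma=\gamma_c$. The resulting vectors $v_n\in V^\beta$ satisfy
\begin{equation}
\sqrt{E_n}\,|v_n|\geq\ev{\xi_nx_n,v_n}=\ev{Y_nx_n',v_n}=\ev{Y_n,m(x_n',v_n)}\sim|Y_n|^2 .
\end{equation}
If $\gamma_c=\infty$, then $|v_n|=O(|Y_n|)$, so $a_n=O(E_n)$, a contradiction. Otherwise $|v_n|^2\leq(1+o(1))|Y_n|/\gamma_c$, so $E_n\geq(\gamma_c-o(1))|Y_n|^3$, as required.
\end{proof}

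\subsection{The Uniform Inequality}

We study the infimum of $|\nabla f|$ on the level sets of $f$, as in Kurdyka's approach to gradient inequalities \cite{Ku}, and control it by a maximum principle. At a point $x$ we write
\begin{equation}
\xi=\mu(x),\qquad\eta=m(x,\xi x),\qquad P=\xi^2x,\qquad Q=\eta x .
\end{equation}
Dots denote derivatives along the flow $\dot x=\xi x/2$.

\begin{lemma}\label{Identities}
We have $\nabla E=2(P+2Q)$, $\dot f=2E$, and $\ddot E=|P+2Q|^2+3\ev{P,Q}$.
\end{lemma}

\begin{proof}
The first identity follows from $dE(v)=2\ev{\xi x,\xi v}+4\ev{\eta,m(x,v)}$, and the second from $\dot\xi=\eta$. In particular, $\dot E=\ev{\xi^3x,x}+2|\eta|^2$. Since $\xi$ commutes with $m(x)=\xi+\alpha$, we have $\ev{[\xi,[\xi,\eta]]x,x}=0$, i.e.\ $\ev{\eta\xi x,\xi x}=\ev{P,Q}$. Using this, we compute
\begin{align}
\tfrac{d}{dt}\ev{\xi^3x,x}&=|P|^2+2\ev{P,Q}+\ev{\eta\xi x,\xi x}=|P|^2+3\ev{P,Q},\\
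\ev{\dot\eta,\eta}&=\tfrac12\ev{\eta\xi x,\xi x}+|Q|^2+\tfrac12\ev{P,Q}=\ev{P,Q}+|Q|^2 .
\end{align}
Adding the first line to four times the second gives $\ddot E$.
\end{proof}

Since $V$ is not compact, we use a penalization in the manner of Omori \cite{O}.

\begin{lemma}\label{Touching}
Let $\phi$ be smooth on an open interval $I$, with $E\geq\phi(f)$ on $f^{-1}(I)$. Suppose that $f(x_n)\to c\in I$ and $E(x_n)\to\phi(c)>0$. Put $\lambda=2\phi'(c)$. Then there are $q,r\geq0$ such that
\begin{equation}\label{TouchingIneq}
(\lambda-2q)^2\leq r\leq\lambda(\lambda-2q)-\tfrac83\phi(c)\phi''(c),\qquad qr\geq(\gamma^*)^2\phi(c).
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subset I$ be a compact neighbourhood of $c$, and choose positive $\delta_n\to0$ with $E(x_n)-\phi(f(x_n))\leq\delta_n^2$. The function
\begin{equation}
E(y)-\phi(f(y))+\delta_n\big(|y-x_n|^2+(f(y)-f(x_n))^2\big)
\end{equation}
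attains its minimum on $f^{-1}(J)$ at some $y_n$. Comparing with its value at $x_n$, we see that $y_n-x_n\to0$, $f(y_n)\to c$ and $E(y_n)\to\phi(c)$. In particular, $y_n$ is an interior minimum for large $n$. From now on all quantities are evaluated at $y_n$.

The quantities $\xi$ and $\xi y_n$ are bounded, hence so is $P$. The vanishing of the gradient gives
\begin{equation}\label{Lagrange}
P+2Q=\lambda\xi y_n+o(1).
\end{equation}
So $Q$ and $|\eta|^2=\ev{Q,\xi y_n}$ are bounded, as are $\dot y=\xi y_n/2$ and $\ddot y=Q/2+P/4$. Thus the penalty contributes $o(1)$ to the second derivative along the flow, and
\begin{equation}
\ddot E-\lambda\dot E-4\phi''(c)E^2\geq o(1).
\end{equation}
By Lemma \ref{Identities} and \eqref{Lagrange}, this says that $3\ev{P,Q}\geq4\phi''(c)E^2+o(1)$.

Along a subsequence, $|\eta|^2/E\to q$ and $|P|^2/E\to r$. Pairing \eqref{Lagrange} with $\xi y_n$ gives $\ev{P,\xi y_n}/E\to\lambda-2q$, so the first inequality follows from Cauchy--Schwarz. Pairing it with $P$ gives $2\ev{P,Q}/E\to\lambda(\lambda-2q)-r$, which yields the second. The third is Lemma \ref{Consequences}(3) with $Y=\xi$.
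\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
By shrinking the interval and taking a limit, we may assume that $[A,B]$ contains no critical value. We also assume that $f^{-1}[A,B]$ is non-empty. By Lemma \ref{AlmostCritical}, $E$ has a positive lower bound on this set. Fix $k>0$ with $k^2<1/8$, and for $\tau\in(A,B]$ put
\begin{equation}
\phi_\tau(s)=k\gamma^*(s-A)^{3/2}\,\frac{\max(\tau-s,0)}{\tau-A}.
\end{equation}
The infimum of $E-\phi_\tau(f)$ over $f^{-1}[A,B]$ is continuous in $\tau$, and it is positive for $\tau$ near $A$. It suffices to show that it never vanishes, for then we may take $\tau=B$ and let $k^2\to1/8$.

Suppose that it vanishes for some $\tau$, and write $\phi=\phi_\tau$. Along a suitable minimizing sequence, $f\to c$ and $E\to\phi(c)>0$. So $c\in(A,\tau)$, and Lemma \ref{Touching} applies. Put $\theta=(\tau-c)/(\tau-A)\in(0,1)$ and $\sigma=k\gamma^*\sqrt{c-A}$. Then
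\begin{equation}
\lambda=\sigma(5\theta-2),\qquad\tfrac83\phi(c)\phi''(c)=2\sigma^2\theta(5\theta-4),\qquad(\gamma^*)^2\phi(c)=\sigma^3\theta/k^2 .
\end{equation}
After dividing $q$ by $\sigma$ and $r$ by $\sigma^2$, the inequalities \eqref{TouchingIneq} imply
\begin{equation}
q(2q+2-5\theta)\leq\theta(4-5\theta),\qquad r\leq4-12\theta+15\theta^2-2(5\theta-2)q,\qquad qr>8\theta .
\end{equation}
If $q>2\theta$, the left side of the first inequality exceeds $\theta(4-2\theta)$, which is impossible. So $q\leq2\theta$. The upper bound for $r$ is affine in $q$, and at $q=0,\theta,2\theta$ it takes the values
\begin{equation}
4-12\theta+15\theta^2\leq7,\qquad4-8\theta+5\theta^2\leq4,\qquad4-4\theta-5\theta^2\leq4 .
\end{equation}
Hence $qr\leq7\theta$ if $q\leq\theta$, and $qr\leq8\theta$ if $\theta\leq q\leq2\theta$. This contradiction proves \eqref{UniformIneq}.

Now let $G$ be a torus, acting on the coordinates $x_j$ with weights $w_j$. Put $s_j=|x_j|^2$ and $\xi(s)=\sum s_jw_j-\alpha$, so that $E=\sum s_j\ev{w_j,\xi(s)}^2$. Assume that $a=f(x)-A$ and $b=B-f(x)$ are positive. The minimum of $|\xi|^2$ on any closed face of the positive orthant is a critical value of $f$, so it is at most $A$ or at least $B$. Applying this to the smallest face containing $s$, we find a least $p\geq0$ for which some $s^-$ satisfies
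\begin{equation}
0\leq s^-\leq(1+p)s,\qquad|\xi(s^-)|^2\leq A .
\end{equation}
Put $d=s-s^-$. If $p>0$, then $s^+=s+d/p$ is non-negative and $|\xi(s^+)|^2\geq B$. Indeed, otherwise the smallest face containing $s^+$ has a point with $|\xi|^2\leq A$, and moving $s^-$ slightly towards this point would decrease $p$.

Write $\sum d_jw_j=\rho e$ with $\rho>0$ and $|e|=1$, and put $u=\ev{\xi(s),e}$. Let $d'$ minimize $\sum|d_j'|$ among the solutions of $\sum d_j'w_j=\rho e$ with each $d_j'$ between $0$ and $d_j$. Then $0$ is not in the convex hull of $\{d_j'w_j: d_j'\neq0\}$. Consequently $\rho e=m(z)$ for a vector $z$ in the null cone of $T^*V$ with $|z|^2=\sum|d_j'|$, and Remark \ref{NullCone} gives $\gamma^*\sum|d_j'|\leq\rho$. Since $|d_j'|\leq\max(1,p)s_j$, Cauchy--Schwarz gives $\rho^2u^2\leq E\max(1,p)\rho/\gamma^*$, i.e.
\begin{equation}
E\geq\gamma^*u^2\rho/\max(1,p).
\end{equation}
From $|\xi(s^-)|^2\leq A$ we get $a\leq2u\rho-\rho^2$, so $u\geq\sqrt a$ and $u^2\rho\geq a^{3/2}/2$. If $p>0$, then $|\xi(s^+)|^2\geq B$ gives $\rho/p\geq\sqrt{u^2+b}-u\geq b/(2\sqrt{u^2+b})$, so $u^2\rho/p\geq ab/(2\sqrt{a+b})$. Both bounds are at least $a^{3/2}b/(2(a+b))$, which gives the constant $8$.
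\end{proof}

\section{Application to Hypertoric and Quiver Varieties}\label{sec-applications}

\subsection{Complex and Hyperk\"ahler Moment Maps}

Let $G$ be a torus with weights $w_j$ on $V$, and let $(x_j,y_j)$ be coordinates on $T^*V$. Define $\nu_j\in\BR^d$ by $\nu_j=2x_jy_j$ if $d=2$, and by $\nu_j=(|x_j|^2-|y_j|^2,2x_jy_j)$ if $d=3$. The complex and hyperk\"ahler moment maps are the cases $d=2$ and $d=3$ of
\begin{equation}
\mu=\sum_jw_j\otimes\nu_j-\alpha\in\fp\otimes\BR^d .
\end{equation}
In this subsection $f=|\mu|^2$ refers to this map. For $Y\in\fp\otimes\BR^d$, let $Y_j\in\BR^d$ be its contraction with $w_j$. The components of the $\nu_j$ have orthogonal gradients, and we find
\begin{equation}
E:=\tfrac1{16}|\nabla f|^2=\sum_j(|x_j|^2+|y_j|^2)\,|\mu_j|^2\geq\sum_j|\nu_j|\,|\mu_j|^2 .
\end{equation}
Every value of $\nu$ is taken at a point where equality holds.

\begin{definition}
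For a finite family $\CW=(w_j)$ in $\fp$, let $\gamma_d(\CW)$ be the minimum of $|\sum w_j\otimes\nu_j|$ over all $\nu$ such that $\sum|\nu_j|=1$ and the $w_j$ with $\nu_j\neq0$ are linearly independent. If all $w_j$ vanish, we put $\gamma_d(\CW)=\infty$.

For a critical point $y$ of $f$, let $U_y$ be the span of the $w_j$ with $\nu_j(y)\neq0$. Let $\CW_y$ consist of the projections to $U_y^\perp$ of the $w_j$ with $\mu(y)_j=0$.
\end{definition}

The number $\gamma_d$ does not decrease when we pass to a subfamily. Nor does it decrease when we project the family to $U^\perp$, where $U$ is spanned by some of its members, because the $U$-component of $\sum w_j\otimes\nu_j$ can be cancelled using a basis of $U$ taken from the family.

\begin{theorem}\label{Toric}
Let $f_c$ be a critical value of $f$, and let $\gamma_c$ be the minimum of $\gamma_d(\CW_y)$ over the critical points with $f(y)=f_c$. Then $\gamma_c\geq\gamma_d(\CW)$, and statements (1) and (2) of Theorem \ref{Main} hold for $f$ on $T^*V$. If $\alpha=0$, then $|\nabla f|\geq4\sqrt{\gamma_d(\CW)}\,f^{3/4}$ everywhere, and this constant is optimal.
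\end{theorem}

\begin{proof}
We first show that for any family with $\gamma_d<\infty$, any $\nu$ and any $Y$,
\begin{equation}\label{ToricBilinear}
\gamma_d\,\ev{\xi,Y}^2\leq|\xi|\sum_j|\nu_j||Y_j|^2,\qquad\text{where }\xi=\sum_jw_j\otimes\nu_j .
\end{equation}
Discard the indices with $\nu_j=0$, and let $\nu'$ minimize $D=\sum|\nu_j'|^2/|\nu_j|$ subject to $\sum w_j\otimes\nu_j'=\xi$. Then $\nu_j'=|\nu_j|Z_j$ for some $Z$, so
\begin{equation}
D=\ev{\xi,Z}=\sum_j\nu_j\cdot Z_j\leq\sum_j|\nu_j'| .
\end{equation}
By Cramer's rule and the Cauchy--Binet formula (see \cite{BT}), $\nu'$ is a convex combination of the solutions supported on bases $J$ of the span of the $w_j$, with coefficients proportional to $\det(w_J)^2\prod_{j\in J}|\nu_j|$. Hence $D\leq|\xi|/\gamma_d$, and \eqref{ToricBilinear} follows from Cauchy--Schwarz. If $\nu$ attains the minimum defining $\gamma_d$, Lagrange multipliers give $|\xi_j|=\gamma_d^2$ on its support, so equality holds for $Y=\xi$. This proves the last statement of the theorem. The bound $\gamma_c\geq\gamma_d(\CW)$ follows from the monotonicity noted above.

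Let $y$ be critical with $\gamma_d(\CW_y)<\infty$. Let $\nu^0$ attain this minimum, with corresponding sum $\xi^0\in U_y^\perp\otimes\BR^d$. Add $s\nu^0$ to $\nu(y)$, where $s>0$, and adjust the nonzero $\nu_j(y)$ so that the moment map becomes $\mu(y)+s\xi^0$. This gives points with $f-f(y)=s^2\gamma_d(\CW_y)^2$ and $E=s^3\gamma_d(\CW_y)^4$, which proves the upper bound in (1).

For the lower bounds, consider as before a sequence with $0\neq a=f-f_c\to0$ and $E=o(|a|)$; we suppress the index $n$. We may assume that $\mu\to\beta$, that $|\nu_j|$ stays away from $0$ for $j$ in a set $S$, and that $\nu_j\to0$ for $j\notin S$. Let $F=\{j:\beta_j=0\}$. For $j\notin F$ we have $\nu_j=O(E)$, so $S\subseteq F$. Let $U$ be the span of the $w_j$ with $j\in S$. Then $\alpha+\beta\in U\otimes\BR^d$, so there is a critical point $y$ with $\mu(y)=\beta$ and $U_y\subseteq U$. By monotonicity, the projections $(\bar w_j)_{j\in F}$ of the weights to $U^\perp$ form a family with $\gamma_d\geq\gamma_c$.

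Put $Y=\mu-\beta$. Since $\beta\perp U\otimes\BR^d$, we have $\ev{Y,\beta}=\sum\nu_j\cdot\beta_j=O(E)$, and hence $a\sim|Y|^2$. Write $Y=Y'+Y''$ according to $U\oplus U^\perp$. In the inequality $E\geq\sum_{j\in F}|\nu_j||Y_j|^2$, the terms with $j\in S$ give $|Y'|^2=O(E)$. It follows that $a\sim|Y''|^2$ and
\begin{equation}
\sum_{j\in F\setminus S}|\nu_j||Y_j''|^2\leq(1+o(1))E,\qquad Y''=\sum_{j\in F\setminus S}\bar w_j\otimes\nu_j+O(E).
\end{equation}
If all $\bar w_j$ vanish, as they do when $\gamma_c=\infty$, this contradicts $E=o(|Y''|^2)$. Otherwise \eqref{ToricBilinear} gives $E\geq(\gamma_c-o(1))|Y''|^3$, as required.
\end{proof}

\subsection{Quivers}

Let $V$ be the space of representations of a quiver, possibly framed, and let $G=\prod U(v_i)$ carry the trace form. Put $n=\sum v_i$. Lower bounds of order $n^{-3/2}$ for the weight margin of such actions are known \cite{BFG}; see also \cite{FR,Ma}. The following elementary form of this bound is sharp.

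\begin{proposition}
We have $\gamma^*\geq(1^2+\dots+n^2)^{-1/2}$. For the ADHM quiver, both $\gamma$ and $\gamma^*$ are equal to this bound.
\end{proposition}

\begin{proof}
Let $z\in T^*V$ be extremal, with $m(z)$ diagonal. Any $Y$ with $Yz=z$ satisfies $1=\ev{Y,m(z)}\leq\gamma^*|Y|$, and one such element is $Y=m(z)/|m(z)|^2$. The weights have the form $e_i-e_j$ with $0\leq i,j\leq n$, where $e_0=0$. Join $i$ to $j$ if $z$ has a nonzero component of weight $e_i-e_j$. The diagonal entries of $Y$, with $Y_0=0$, differ by $1$ along each edge. Without changing $Yz$, we may add a constant on each connected component not containing $0$, so that $Y$ vanishes somewhere on every component. Then the $k$th smallest of $|Y_1|,\dots,|Y_n|$ is at most $k$, which gives the bound.

For the ADHM quiver, let $z\in V$ consist of a framing vector of weight $e_1$ and a subdiagonal matrix, where the entry of weight $e_k-e_{k-1}$ has squared norm $k+\dots+n$. Then $m(z)=\mathrm{diag}(1,\dots,n)$ and $m(z)z=z$, so $z/|z|$ attains the bound.
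\end{proof}

Thus the constants in Theorems \ref{Main} and \ref{Uniform} are bounded below in terms of $n$ alone, independently of the arrows, the framing and the stability parameter.

\begin{example}
Let $U(n)$ act on $n\times n$ matrices by conjugation, $n\geq2$, so that $m(X)=[X,X^*]$. In the argument above we may now give $Y$ mean zero on each component, and then $|Y|^2\leq(n^3-n)/12$. Equality holds for the raising operator of the irreducible $n$-dimensional representation of $\mathfrak{sl}_2$. Theorem \ref{Homogeneous} becomes the sharp inequality of Frobenius norms
\begin{equation}
\big\|[[X,X^*],X]\big\|^2\geq\sqrt{\frac{12}{n^3-n}}\ \big\|[X,X^*]\big\|^3 .
\end{equation}
Its integrated form, the last inequality of \eqref{Duality}, is Henrici's bound for the departure of a matrix from normality \cite{H}.
\end{example}

\end{document}
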